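\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LV}{\mathscr{L}_V}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
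\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Optimal pseudomodes for polyharmonic operators]{Optimal pseudomodes for polyharmonic operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best decay rate of high-energy pseudomodes for one-dimensional operators of any even order with a finitely differentiable complex potential. This improves the rates of Nguyen Duc for biharmonic operators, under weaker hypotheses. For potentials with a local singularity we find the leading term of the resolvent norm. For bounded potentials we show that no regularity is needed outside a set of energies of logarithmic size, and that such an exceptional set does occur.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context and motivations}
The resolvent of a non-normal operator $H$ can be huge at a point $\lambda$ far from the spectrum. This is usually detected by a \emph{pseudomode}, a vector $\Psi$ for which $\|(H-\lambda)\Psi\|/\|\Psi\|$ is small. A pseudomode gives a one-sided bound, and it is seldom known whether a better one exists. We study this question for
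\[
\LV=\Big(i\frac{\mathrm d}{\mathrm dx}\Big)^n+V(x)\quad\text{in }L^2(\R),\qquad n=2,4,6,\dots,
\]
as $\lambda=\alpha+i\beta$ tends to infinity in a horizontal half-strip lying between the values of $\Im V$ at $-\infty$ and at $+\infty$. Our object is the best possible rate
\begin{equation}\label{def s}
s_V(\lambda):=\inf_{0\ne\Psi\in\Dom(\LV)}\frac{\|(\LV-\lambda)\Psi\|}{\|\Psi\|}.
\end{equation}

Davies \cite{Da99} constructed pseudomodes for Schr\"odinger operators by semi-classical scaling. Krej\v{c}i\v{r}\'ik and Siegl \cite{KS19} replaced the scaling by a direct WKB construction, and reached some discontinuous potentials through a $\lambda$-dependent mollification. Their method was adapted to Dirac operators in \cite{KN22} and to the biharmonic case $n=4$ by Nguyen Duc \cite{ND23}, whose paper is our starting point. Its first main theorem assumes $|V^{(j)}|\lesssim\tau^j|V|$ near infinity for $j\le N+3$, together with several conditions on $\tau$ and $V$, and states that
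\begin{equation}\label{old}
s_V(\lambda)\lesssim\alpha^{-\frac{N+1}{4}}\Big(1+\sup_{[-\delta_\alpha^-,\delta_\alpha^+]}\tau^{N+1}|V|\Big)
\end{equation}
for certain $\delta_\alpha^\pm\to+\infty$. Operators of other orders are proposed there as a further problem.

Less is known about bounds in the opposite direction. Arnal and Siegl \cite{AS23} found the resolvent norm of Schr\"odinger operators near the boundary of the numerical range; see \cite{ANS26} for Dirac operators. In the half-strip, the sharp results known to us concern explicitly solvable models. These are the potential $i\sgn x$ \cite{HK17} and general steps \cite{ND25} for $n=2$, and the dislocated and Airy--Dirac operators \cite{BKN24,ANS26}. A biharmonic operator with a discontinuous potential is the subject of the talk \cite{NDtalk}.

We answer three questions.

\emph{What is the best rate for a given number of derivatives?} Theorem \ref{T1} treats every even order and, for $n=4$, every potential admitted in \eqref{old}. It replaces $N+1$ by $N+3$, and the supremum by a mean value. For bounded potentials with $\tau\approx|x|^{-1}$, for instance, $\alpha^{-(N+1)/4}$ becomes $\alpha^{-(N+6)/4}$. Theorem \ref{T2} shows that the new rate cannot be improved by any factor tending to zero.

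\emph{What is the exact size of the resolvent?} For a locally singular potential, Theorem \ref{T3} expresses it through the Fourier transform of the singularity at the frequency $2\alpha^{1/n}$.

\emph{Is regularity needed at all?} By Theorem \ref{T4}, a bounded measurable potential has pseudomodes at all energies outside a very thin set. This set can be unbounded. The example that shows this also proves that the restrictions on the oscillation of bounded potentials in \cite{KS19,ND23} are sharp.

The main step is to treat the WKB function $u$ as a trial function only, and to use $(\LV-\lambda)^{-1}\overline u$ as the pseudomode. A flux estimate shows that $\LV-\lambda$ is bounded below on a hyperplane. From this we deduce that $s_V(\lambda)$ equals the \emph{bilinear} quotient $|\int u(\LV-\lambda)u|/\|u\|^2$ up to a quadratic error. This is an analogue of the Kato--Temple inequality \cite{Ka49}. The link between resolvent norms of complex symmetric operators and antilinear eigenvalue problems is taken from \cite{PGP06}, and the combination of WKB expansion and mollification from \cite{KS19}. The regime $\beta\to+\infty$, also studied in \cite{ND23}, is not considered here.

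\subsection{Notations and conventions}
\begin{enumerate}[label=\arabic*)]
\item $P:=i\,\mathrm d/\mathrm dx$. The order $n\ge2$ is even, except in Remark \ref{odd}.
\item $\lambda=\alpha+i\beta$, $k:=\alpha^{1/n}$, $q:=V-i\beta$ and $T:=\LV-\lambda=P^n-k^n+q$.
\item $\|\cdot\|$ is the norm of $L^2(\R)$, $\br z:=1+|z|$ and $\widehat f(\xi):=\int f(x)e^{-i\xi x}\dd x$.
\item $\Delta_tf:=f-f(\cdot-t)$. For a convolution kernel $\varphi$ we set $\varphi_h:=h^{-1}\varphi(\cdot/h)$.
\item The positive constants $c,C$, and those implicit in $\lesssim$, $\approx$, $\OO$, do not depend on $x$, $\alpha$ or $\beta$. Limits as $\alpha\to+\infty$ are uniform in $\beta$.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{S2} contains the assumptions, the theorems and some examples. The trial function is built in Section \ref{S3} and turned into an optimal pseudomode in Section \ref{S4}. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}. Appendix \ref{AA} deals with boundary terms at infinity, and Appendix \ref{AB} checks that our hypotheses cover those of \eqref{old}.

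\section{Statements, results and applications}\label{S2}
\subsection{Statements and results}
All potentials are locally bounded, and $\LV$ is the closed operator with the maximal domain
\[
\Dom(\LV)=\{u\in L^2(\R):P^nu+Vu\in L^2(\R)\}\subset W^{n,2}_{\rm loc}(\R).
\]
We measure $V$ against the functions
\[
\omega:=1+|\Im V|,\qquad F(x):=1+\Big|\int_0^x\omega(t)\dd t\Big|.
\]
The following hypothesis is in force throughout.

\begin{assumption}\label{A1}
The potential satisfies
\begin{equation}\label{sign}
\limsup_{x\to-\infty}\Im V(x)<\liminf_{x\to+\infty}\Im V(x).
\end{equation}
Moreover $V=V_0+V_1$, where $V_1$ is bounded and measurable, $V_0$ is locally Lipschitz, and $|V_0'|\lesssim\omega F^\theta$ for some $\theta\in(0,\frac1{n-1})$.
\end{assumption}

We fix a compact interval $B$ of positive length lying strictly between the two limits in \eqref{sign}, and always take $\beta\in B$. By Lemma \ref{infinity} below, the infimum in \eqref{def s} may be taken over $C_0^\infty(\R)$, and
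\[
s_V(\lambda)=\|(\LV-\lambda)^{-1}\|^{-1},
\]
where the right-hand side means $0$ on the spectrum. The envelope of our trial functions is
\[
g(x):=\exp\Big(-\frac1{nk^{n-1}}\int_0^x(\Im V(t)-\beta)\dd t\Big).
\]

\subsubsection{Finitely differentiable potentials}
\begin{assumption}\label{A2}
Let $M\ge1$ be an integer and let $V\in W^{M,\infty}_{\rm loc}(\R)$ satisfy \eqref{sign}. There are a continuous function $\tau>0$ and $\theta\in(0,\frac1{n-1})$ such that
\[
|V^{(j)}|\lesssim\tau^j\br V\quad(1\le j\le M),\qquad \tau\br V\lesssim\omega F^\theta .
\]
\end{assumption}

This implies Assumption \ref{A1} with $V_1=0$, and also $\tau\lesssim F^\theta$.

\begin{theorem}\label{T1}
Let Assumption \ref{A2} hold. For all large $\alpha$ and all $\beta\in B$,
\begin{equation}\label{L2 bound}
s_V(\lambda)\lesssim\alpha^{-\frac Mn}\,\frac{\|\tau^M\br Vg\|}{\|g\|},
\end{equation}
and
\begin{equation}\label{L1 bound}
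\min\{1,s_V(\lambda)\}\lesssim\sigma_M(\lambda):=\alpha^{-\frac Mn}\,\frac{\int_\R\tau^M\br Vg^2\dd x}{\int_\R g^2\dd x}.
\end{equation}
\end{theorem}

In Appendix \ref{AB} we show that the hypotheses of \eqref{old} imply Assumption \ref{A2} with $n=4$ and $M=N+3$, and that \eqref{L2 bound} already improves \eqref{old} by a power of $\alpha$. For $n=2$, the bound \eqref{L2 bound} corresponds to the size of the WKB remainder in \cite{KS19}. The main assertion is \eqref{L1 bound}. By the Cauchy--Schwarz inequality, $\sigma_M$ never exceeds the right-hand side of \eqref{L2 bound}, and the next theorem shows that it is the true rate.

\begin{theorem}\label{T2}
Let Assumption \ref{A2} hold with a locally Lipschitz $\tau$ such that $|\tau'|\lesssim\tau F^\theta$. Fix $\beta\in B$ and suppose that $\sigma_M(\lambda)\to0$ as $\alpha\to+\infty$. For every positive function $\eps(\alpha)\to0$ there is a real $W\in C^M(\R)$ with $|W^{(j)}|\le\frac12\tau^j\br V$ for $0\le j\le M$ such that
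\[
\limsup_{\alpha\to+\infty}\frac{s_{V+W}(\lambda)}{\eps(\alpha)\,\sigma_M(\lambda)}=+\infty .
\]
\end{theorem}

Note that $V+W$ satisfies Assumption \ref{A2} with the same $\tau,\omega,F,g$ as $V$, and that $\br{V+W}\approx\br V$. The two potentials therefore have comparable $\sigma_M$.

\subsubsection{Potentials with local singularities}
\begin{theorem}\label{T3}
Let $V=V_0+V_1$, where $V_0$ satisfies Assumption \ref{A2} for every $M$, with $\tau$ and $\theta$ independent of $M$. Let $V_1$ be bounded and compactly supported, and suppose that for some integer $l\ge1$ and some $r>0$ we have $\|\Delta_t^lV_1\|_{L^1}\lesssim t^r$ for all $t>0$. Then
\begin{equation}\label{Born}
s_V(\lambda)=\frac{|\widehat{V_1}(2k)|+o(k^{-r})}{\|g\|^2},\qquad\alpha\to+\infty .
\end{equation}
In particular, let $V$ be smooth on each side of a point $x_0$, up to that point. If $V^{(j)}$, $j\ge0$, is the first derivative with a non-zero jump $d$ at $x_0$, then
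\begin{equation}\label{jump}
\|(\LV-\lambda)^{-1}\|=\frac{(2k)^{j+1}}{|d|}\,\|g\|^2\,(1+o(1)).
\end{equation}
\end{theorem}

\subsubsection{Bounded measurable potentials}
\begin{theorem}\label{T4}
Let $V$ be a bounded measurable function satisfying \eqref{sign}.
\begin{enumerate}[label=\textbf{\alph*)}]
\item There is a constant $C$ such that
\begin{equation}\label{mean}
\int_\Lambda^{2\Lambda}\sup_{\beta\in B}s_V(\alpha+i\beta)^2\dd\alpha\le C\qquad\text{for all }\Lambda\ge1 .
\end{equation}
Hence, for $\eps>0$ and $\Lambda\ge2$, the set of $\alpha\in[1,\Lambda]$ with $\sup_{\beta\in B}s_V(\alpha+i\beta)\ge\eps$ has measure $\OO(\eps^{-2}\log\Lambda)$.
\item If $V$ is the sum of a bounded uniformly continuous function and a function tending to $0$ at infinity, then $s_V(\lambda)\to0$ as $\alpha\to+\infty$.
\item For every compact interval $B\subset(-1,1)$ there is a smooth bounded $V$, with $\Im V=\sgn x$ for $|x|\ge1$ and $|V^{(l)}|\le C_l\br x^{l/(n-1)}$ for all $l$, such that
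\[
\liminf_{j\to\infty}\ \inf_{\beta\in B}s_V(2^{nj}+i\beta)>0 .
\]
\end{enumerate}
\end{theorem}

Since $s_V$ is $1$-Lipschitz, part c) shows that neither \eqref{mean} nor the factor $\log\Lambda$ can be improved in order of magnitude. It also shows that pseudomodes may cease to exist at $\theta=\frac1{n-1}$. Thus, for bounded potentials, one cannot allow $\eps_2=0$ in the condition $\tau=\OO(|x|^{1/3-\eps_2})$ of \cite{ND23}, nor $\nu_\pm=1$ in \cite[Assumption I]{KS19}.

\subsection{Applications}
\begin{example}[Polynomial growth]
Let $V$ satisfy \eqref{sign}, with $\omega\approx\br x^\gamma$, $\br V\approx\br x^\nu$ and $|V^{(j)}|\lesssim\br x^{\nu-j}$ for $j\le M$, where $0\le\gamma\le\nu$. Then $F\approx\br x^{\gamma+1}$, and Assumption \ref{A2} holds with $\tau=\br x^{-1}$ if $\nu<n(\gamma+1)/(n-1)$. Put $L=k^{(n-1)/(\gamma+1)}$. From \eqref{g} below we get $\|g\|^2\approx L$ and
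\[
\sigma_M(\lambda)\approx k^{-M}\times
\begin{cases}L^{-1},&M>\nu+1,\\ L^{-1}\log L,&M=\nu+1,\\ L^{\nu-M},&M<\nu+1.\end{cases}
\]
For $n=4$, $M=N+3$ and $\nu\le N+1$, the rate $\alpha^{-\frac{N+1}4}$ of \eqref{old} is replaced by the optimal rate
\[
\alpha^{-\frac{N+3}{4}-\frac{3}{4(\gamma+1)}} .
\]
Moreover $\sigma_n\to0$ in all cases. So four derivatives suffice for the whole biharmonic class, where \cite{ND23} uses six.
\end{example}

\begin{example}[Super-exponential growth]
Let $n=4$, and let Assumption \ref{A2} hold with $M=N+3$, $\omega\approx\br V\approx e^{\sinh|x|}$ and $\tau=\cosh x$. Then $\tau\lesssim\log(1+F)$. Using \eqref{g} and taking $F$ as the variable of integration, we find $s_V(\lambda)\lesssim\alpha^{-N/4}(\log\alpha)^{N+3}$ for $N\ge1$. The bound \eqref{old} gives $\alpha^{(2-N)/4+\eps}$.
\end{example}

\begin{example}[Exact constants]
Formula \eqref{jump} gives
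\begin{align*}
\|(\LV-\lambda)^{-1}\|&\sim\frac{n\alpha}{1-\beta^2}&&\text{for }V=i\sgn x,\\
\|(\LV-\lambda)^{-1}\|&\sim4\cdot6^{1/3}\,\Gamma(\tfrac43)\,\alpha&&\text{for }V=ix|x|,\ n=4 .
\end{align*}
For $n=2$, the first line agrees with the formula obtained in \cite{ND25} from the explicit resolvent kernel.
\end{example}

\section{WKB construction}\label{S3}
The parity of $n$ plays no role in this section.

\subsection{The expansion}
Let $U$ be smooth on an interval containing $0$, with $|U|\le k^n/2$. Put
\[
U_j:=k^{-n-j}U^{(j)}\quad(j\ge0),\qquad z:=(1-U_0)^{1/n},
\]
with the principal branch. Let $\cS_m$ be the set of finite sums of expressions $f(U_0)U_{j_1}\cdots U_{j_l}$, where $l\ge0$, all $j_i\ge1$, $\sum j_i\ge m$, and $f$ is holomorphic in the unit disc. The functions $f$ and the indices do not depend on $U$ or $k$. Since $k^{-1}U_j'=U_{j+1}$, we have $\cS_m\cS_{m'}\subset\cS_{m+m'}$, and $k^{-1}\mathrm d/\mathrm dx$ maps $\cS_m$ into $\cS_{m+1}$.

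\begin{lemma}\label{WKB}
For each $M\ge1$ there are $p\in z+\cS_1$ and $\mathcal E\in\cS_M$ such that $w:=\exp(-ik\int_0^xp)$ satisfies $(P^n-k^n+U)w=k^n\mathcal Ew$.
\end{lemma}
\begin{proof}
We have $P^lw=k^lQ_l(p)w$, where $Q_0=1$ and $Q_{l+1}=pQ_l+ik^{-1}Q_l'$. So the equation holds with $\mathcal E=Q_n(p)-z^n$. The difference $Q_n(p)-p^n$ is a polynomial in the $k^{-j}p^{(j)}$, and each of its monomials contains a derivative. Hence $p=z$ works for $M=1$.

Suppose that $p$ works for $M$, and put $d=-\mathcal E/(nz^{n-1})\in\cS_M$. Each monomial of $Q_n(p+d)-Q_n(p)-np^{n-1}d$ contains $d^2$, or a derivative of $d$, or $d$ times a derivative of $p$. It therefore lies in $\cS_{M+1}$, and so does $(p^{n-1}-z^{n-1})d$. Thus $p+d$ works for $M+1$.
\end{proof}

\subsection{Mollification and cut-off}
By \eqref{sign} we can fix $a\ge1$ such that
\begin{equation}\label{a}
\pm\Im q(x)\gtrsim\omega(x)\qquad\text{for }\pm x\ge a .
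\end{equation}
Since $|F'|=\omega$, it follows that for $k\ge1$
\begin{equation}\label{g}
e^{-CF/k^{n-1}}\le g\lesssim e^{-cF/k^{n-1}},\qquad 1\lesssim\|g\|^2\lesssim k^{n-1},
\end{equation}
and that, for all fixed $m,\eps>0$,
\begin{equation}\label{tail}
\int_{\{F\ge k^{n-1+\eps}\}}F^mg^2\dd x=\OO(k^{-\infty}).
\end{equation}

\begin{lemma}\label{slow}
We have $\br V\lesssim F^{1+\theta}$. There is $c>0$ such that $F(y)\approx F(x)$ and $\omega(y)\approx\omega(x)$ whenever $|y-x|\le cF(x)^{-\theta}$.
\end{lemma}
\begin{proof}
The first claim follows by integrating $|V_0'|\lesssim|F'|F^\theta$. It gives $|(F^{-\theta})'|=\theta\omega F^{-1-\theta}\lesssim1$, which proves the claim about $F$. Finally $\omega\approx1+|\Im V_0|$, and the logarithmic derivative of the latter function is $\OO(F^\theta)$.
\end{proof}

For the rest of this section, $V_1$ vanishes outside $[-a+1,a-1]$ and $k$ is large. Fix $\eta\in(0,\frac14)$ with $(n-1+\eta)\theta\le1-4\eta$, and let $k^{-1}\le h\le k^{-1+\eta}$. Consider the compact interval
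\[
J:=\{x:F(x)\le k^{n-1+\eta}\},
\]
and let $J'$ and $J''$ be its closed neighbourhoods of radii $1/k$ and $3h$. By Lemma \ref{slow},
\begin{equation}\label{window}
F\lesssim k^{n-1+\eta},\qquad F^\theta\lesssim k^{1-4\eta},\qquad\br V\lesssim k^{n-3\eta}\qquad\text{on }J''.
\end{equation}
Consequently, on $J''$, the function $\omega$ changes by a bounded factor over distances at most $h$, and $g$ does so over distances $\OO(1/k)$.

Given $M\ge1$, we use the standard kernel of approximation theory. Take a real $\psi\in C_0^\infty((0,1/M))$ with $\int\psi=1$, and put $\varphi=\sum_{j=1}^M(-1)^{j+1}\binom Mjj^{-1}\psi(\cdot/j)$. Then $\varphi\in C_0^\infty((0,1))$, $\int\varphi=1$ and
\begin{equation}\label{Jackson}
f-\varphi_h*f=\int\psi(t)\,\Delta^M_{ht}f\dd t,\qquad
|(f-\varphi_h*f)(x)|\lesssim h^{M-1}\int_{x-h}^x|f^{(M)}| ,
\end{equation}
the inequality being valid for $f\in W^{M,\infty}_{\rm loc}$.

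We apply Lemma \ref{WKB} on $J'$ to $U:=\varphi_h*q$, for which $|U_0|\lesssim k^{-3\eta}$. Let $0\le\chi\le1$ be smooth, supported in the interior of $J'$ and equal to $1$ on $J$, with $|\chi^{(j)}|\lesssim k^j$. The \emph{trial function} is $u:=\chi w$.

\begin{lemma}\label{trial}
We have $|w|=(1+o(1))g$ uniformly on $J'$, $\|u\|=(1+o(1))\|g\|$, and $u=e^{-ikx}(1+\OO(k^{1-n}))$ on $[-a,a]$. Moreover,
\[
\|Tu-\cR u\|=\OO(k^{-\infty}),\qquad\text{where }\cR:=V-\varphi_h*V+k^n\mathcal E .
\]
\end{lemma}
\begin{proof}
Let $\varpi=k^{-3\eta}\omega+\one_{[-a,a]}$. On $J'$, Assumption \ref{A1} and \eqref{window} give
\begin{align*}
|V-\varphi_h*V|&\lesssim h\omega F^\theta+\one_{[-a,a]}\lesssim\varpi,\\
|U_j|&\lesssim k^{-n-j}\big(h^{1-j}\omega F^\theta+h^{-j}\one_{[-a,a]}\big)\lesssim k^{-n}\varpi\qquad(j\ge1).
\end{align*}
In particular each $U_j$ is $o(1)$, and $|p-z|\lesssim k^{-n}\varpi$. As $z$ is real when $U_0$ is real, the mean value theorem gives $\Im z=-\frac1n\Im U_0\,(1+\OO(|U_0|))$. Also $|\Im U|\lesssim\omega$, because $\varphi$ is real. Therefore
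\[
(\log|w|)'=k\Im p=-\frac{\Im q}{nk^{n-1}}+\OO(k^{1-n}\varpi).
\]
By \eqref{window}, the integral of the error over $J'$ is $\OO(k^{-2\eta})$. This proves the first claim, and the second follows from \eqref{tail}. The third holds because $p=1+\OO(k^{-n})$ on $[-a,a]$. Finally, $Tu-\cR u=[P^n,\chi]w$ vanishes outside $J'\setminus J$, where it is $\OO(k^ng)=\OO(k^ne^{-ck^\eta})$.
\end{proof}

\subsection{Remainder estimate}
\begin{lemma}\label{remainder}
Let Assumption \ref{A2} hold, and take $V_1=0$ and $h=1/k$. Then on $J'$
\[
|\cR(x)|\lesssim R(x):=k\int_{x-1/k}^x(\tau/k)^M\br V\dd y\lesssim k^{-4\eta}\omega(x).
\]
\end{lemma}
\begin{proof}
On $J''$ we have $\tau\le k$ and $\tau\br V/k\lesssim k^{-4\eta}\omega$. This gives the last inequality, and hence $k^{-n}R\le1$. By \eqref{Jackson}, $|V-\varphi_h*V|\lesssim R$. For $1\le j\le M$, the bound $k^{-n}\br V\le1$ and Jensen's inequality yield
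\[
|U_j(x)|\lesssim k\int_{x-1/k}^x\big[(\tau/k)^Mk^{-n}\br V\big]^{j/M}\dd y\le(k^{-n}R(x))^{j/M}.
\]
For $j>M$ we put $j-M$ derivatives on the kernel and obtain $|U_j|\lesssim k^{-n}R$. Every monomial in $\cS_M$ has $\sum\min\{j_i,M\}\ge M$, so $|\mathcal E|\lesssim k^{-n}R$.
\end{proof}

\section{From trial functions to optimal pseudomodes}\label{S4}
Only Assumption \ref{A1} is used in this section. We work with the norms
\[
\|v\|_X:=\|v\|_{L^\infty(-a,a)}+\|\omega^{\frac12}v\|_{L^2(|x|>a)},\qquad
\|f\|_Y:=\|f\|_{L^1(-a,a)}+\|\omega^{-\frac12}f\|_{L^2(|x|>a)} .
\]
They satisfy $\|v\|\lesssim\|v\|_X$, $\|f\|_Y\lesssim\|\omega^{-1/2}f\|\le\|f\|$ and $|\int fv|\le\|f\|_Y\|v\|_X$.

\subsection{The flux estimate}
The \emph{flux} of $v\in\Dom(\LV)$ is the real function
\[
\Phi_v:=\sum_{l=0}^{n-1}P^lv\;\overline{P^{n-1-l}v}.
\]
Its derivative telescopes:
\begin{equation}\label{flux}
\Phi_v'=2\Im(\overline v\,P^nv)=2\Im(\overline v\,Tv)-2\Im q\,|v|^2 .
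\end{equation}
The next lemma is proved in Appendix \ref{AA}.

\begin{lemma}\label{infinity}
For $u,v\in\Dom(\LV)$ we have $\|v\|_X<\infty$, $\Phi_v(x)\to0$ as $x\to\pm\infty$, and $\int u\LV v=\int v\LV u$. The space $C_0^\infty(\R)$ is a core of $\LV$, and $\lambda$ is in the resolvent set if and only if $s_V(\lambda)>0$.
\end{lemma}

We decompose $v$ along the solutions of the free equation in the classical way. For $\zeta^n=1$ let
\[
y_\zeta:=\frac1n\sum_{l=0}^{n-1}(k\zeta)^{-l}P^lv,\qquad\text{so that}\qquad P^lv=\sum_\zeta(k\zeta)^ly_\zeta\quad(0\le l<n).
\]
Direct substitution gives
\begin{equation}\label{system}
(P-k\zeta)y_\zeta=\frac{\zeta\,(Tv-qv)}{nk^{n-1}},\qquad
\Phi_v=nk^{n-1}\Big(|y_1|^2-|y_{-1}|^2+\sum_{\zeta\notin\R}\overline\zeta\,y_\zeta\,\overline{y_{\bar\zeta}}\Big).
\end{equation}
Define the linear functional $\ell(v):=y_1(0)$, and let $I=[-a-1,a+1]$.

\begin{proposition}\label{coercive}
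If $k$ is large, then $\|v\|_X\lesssim\|Tv\|_Y$ for all $v\in\Dom(\LV)$ with $\ell(v)=0$. The constant and the threshold for $k$ depend only on $n$, $a$, $B$, $\Im V$ and an upper bound for $\|V\|_{L^\infty(I)}$.
\end{proposition}
\begin{proof}
Put $f=Tv$ and $E=k^{1-n}(\|v\|_X+\|f\|_Y)$. The right-hand side of the differential equation in \eqref{system} is $\OO(E)$ in $L^1(I)$. Integrating from $0$ for $\zeta=\pm1$, we get
\[
|y_1|\lesssim E,\qquad\big||y_{-1}|-|y_{-1}(0)|\big|\lesssim E\qquad\text{on }I .
\]
For the other roots we start from the crude Sobolev bound
\[
\|y_\zeta\|_{L^\infty(I)}\lesssim\|v\|_{L^1(I)}+\|P^nv\|_{L^1(I)}\lesssim k^{2n-1}E .
\]
If $\zeta\notin\R$, we integrate \eqref{system} from the endpoint of $I$ at which $|e^{-ik\zeta x}|$ is largest. This gives $|y_\zeta|\lesssim E+e^{-ck}k^{2n-1}E\lesssim E$ on $[-a,a]$. Hence
\[
\|v\|_{L^\infty(-a,a)}\lesssim|y_{-1}(0)|+E,\qquad
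\Phi_v(\pm a)\le nk^{n-1}\big(CE^2-\tfrac12|y_{-1}(0)|^2\big).
\]
Now integrate \eqref{flux} over $x>a$ and over $x<-a$. By \eqref{a} and Lemma \ref{infinity},
\[
c\int_{|x|>a}\omega|v|^2\dd x\le\Phi_v(a)+\Phi_v(-a)+2\|f\|_Y\|v\|_X .
\]
The last two displays imply
\[
\|v\|_X^2\lesssim k^{n-1}E^2+\|f\|_Y\|v\|_X=k^{1-n}(\|v\|_X+\|f\|_Y)^2+\|f\|_Y\|v\|_X,
\]
and the claim follows for large $k$.
\end{proof}

\subsection{A formula for the best rate}
For $0\ne u\in\Dom(\LV)$ put
\[
b(u):=\frac{|\int_\R u\,Tu\dd x|}{\|u\|^2},\qquad\rho(u):=\frac{\|Tu\|_Y}{\|u\|}.
\]
There is no complex conjugation in the definition of $b$.

\begin{proposition}\label{formula}
There are $k_0,c_0,C_0>0$, depending only on the data listed in Proposition \ref{coercive}, with the following property. If $k\ge k_0$ and $b(u)+\rho(u)\le c_0$, then
\[
|s_V(\lambda)-b(u)|\le C_0\,\big(b(u)+\rho(u)\big)^2 .
\]
\end{proposition}
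\begin{proof}
Let $\|u\|=1$ and write $s,b,\rho$ for short. If $c_0$ is small, then $\ell(u)\ne0$, for otherwise $1\lesssim\|u\|_X\lesssim\rho$.

Take any $\Psi\in\Dom(\LV)$ with $\|\Psi\|=1$, and let $d=\|T\Psi\|$. Write $\Psi=tu+v$ with $t=\ell(\Psi)/\ell(u)$, so that $\ell(v)=0$. Proposition \ref{coercive} gives $\|v\|_X\lesssim d+|t|\rho$, while $\big||t|-1\big|\le\|v\|\lesssim\|v\|_X$. As $\rho$ is small,
\[
\|v\|_X+\big||t|-1\big|\lesssim d+\rho .
\]
By Lemma \ref{infinity}, $\int uT\Psi=\int\Psi Tu=t\int uTu+\int vTu$. Therefore
\begin{equation}\label{key}
\Big|\,\Big|\int u\,T\Psi\Big|-b\,\Big|\le C_1(d+\rho)(b+\rho).
\end{equation}

\emph{Lower bound.} We may suppose that $s<b$. Since $|\int uT\Psi|\le d$, letting $d\to s$ in \eqref{key} yields $b\le s+C_1(b+\rho)^2$.

\emph{Upper bound.} We may suppose that $s>0$, so that $T$ is invertible. Choose
\[
\Psi=T^{-1}\overline u\,/\,\|T^{-1}\overline u\| .
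\]
Then $T\Psi=d\,\overline u$ and $\int uT\Psi=d$. If $C_1c_0\le\frac12$, then \eqref{key} gives $d\le2b+\rho$. Inserting this in \eqref{key} once more, we find $s\le d\le b+2C_1(b+\rho)^2$.
\end{proof}

\section{Pseudomodes for differentiable and locally singular potentials}\label{S5}
\subsection{The upper bound (Proof of Theorem \ref{T1})}
Let $u$ be the trial function with $h=1/k$. By \eqref{g}, $\sigma_M\gtrsim k^{1-n-M}$, so all terms of order $\OO(k^{-\infty})$ can be absorbed. On $J''$, the function $g$ changes by a bounded factor over distances $1/k$. Fubini's theorem and Jensen's inequality thus give
\[
\int_{J'}Rg^2\lesssim\sigma_M\|g\|^2,\qquad\int_{J'}R^2g^2\lesssim k^{-2M}\|\tau^M\br Vg\|^2 .
\]
With Lemmas \ref{trial} and \ref{remainder}, the second inequality proves \eqref{L2 bound}. The first one, together with $R^2/\omega\lesssim k^{-4\eta}R$, gives
\begin{equation}\label{b rho}
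b(u)\lesssim\sigma_M,\qquad\rho(u)^2\lesssim k^{-4\eta}\sigma_M .
\end{equation}
If $\sigma_M$ is below a small constant, Proposition \ref{formula} yields $s_V(\lambda)\lesssim\sigma_M$. Otherwise \eqref{L1 bound} is trivial.\qed

\subsection{Optimality (Proof of Theorem \ref{T2})}
We add real perturbations which reflect the wave $e^{-ikx}$ resonantly, in the manner of Wigner--von Neumann potentials, at a sparse sequence of energies. Real perturbations do not change $a$, $\omega$, $F$, $g$, $J$ or the norm $\|\cdot\|_Y$.

\textbf{(1)} \emph{One energy.} Let $\widetilde V-V$ be real and obey the bounds required of $W$. Let $u$ be the trial function of $\widetilde V$ with $h=1/k$. Then $u^2=|u|^2e^{-i\Theta}$ on $J'$, where $\Theta=2k\int_0^x\Re p$. Since each $U_j$ is $o(1)$, we have $\Theta'=2k(1+o(1))$ and $|\Theta^{(j)}|\lesssim k^j$ for $j\ge1$.

Take an even $\phi\in C_0^\infty((-1,1))$ with $\phi\ge0$ and $\int\phi=1$, and set
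\[
A:=\phi_{1/k}*(\one_J\,\tau^M\br V),\qquad Z:=k^{-M}A\cos\Theta .
\]
The function $Z$ is real, smooth and supported in $J'$. The logarithmic derivatives of $\tau$, $\br V$ and $g$ are $\OO(k)$ on $J''$. Hence $|A^{(j)}|\lesssim k^j\tau^M\br V$, and $A\approx\tau^M\br V$ on $J$. It follows that
\begin{equation}\label{Z}
|Z^{(j)}|\lesssim k^{j-M}\tau^M\br V\,\one_{J'}\le\tau^j\br V\quad(0\le j\le M),\qquad |Z|\lesssim k^{-4\eta}\omega .
\end{equation}
Split $J$ into intervals of lengths between $2\pi/k$ and $4\pi/k$. On each of them the mean of $\cos^2\Theta$ is bounded below. Together with \eqref{tail}, this gives
\[
\Re\int Zu^2=k^{-M}\int A|u|^2\cos^2\Theta\gtrsim k^{-M}\int_J\tau^M\br Vg^2\gtrsim\sigma_M\|u\|^2 .
\]
Fix $t\in(0,1)$. We have $\max_\pm|z_1\pm z_2|\ge|z_2|$ for all complex $z_1,z_2$. So, by \eqref{b rho} and \eqref{Z}, for one of the two potentials $\widetilde V\pm tZ$ the same function $u$ satisfies
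\[
t\sigma_M\lesssim b(u)\lesssim\sigma_M,\qquad\rho(u)^2\lesssim k^{-4\eta}\sigma_M .
\]
Recall that $\sigma_M\to0$ and $\eps(\alpha)\to0$. Given $m\ge1$, we conclude that for all sufficiently large $k$
\begin{equation}\label{strict}
b(u)>m\,\eps(\alpha)\sigma_M(\lambda),\qquad\big(b(u)+\rho(u)\big)^2<b(u)/m .
\end{equation}

\textbf{(2)} \emph{Induction.} Suppose that $W_1,\dots,W_{m-1}$ and numbers $d_1,\dots,d_{m-1}>0$ have been chosen. Apply Step (1) to $\widetilde V=V+W_1+\dots+W_{m-1}$. By \eqref{Z}, we can fix $t$ so small that, for all large $k$,
\[
|tZ^{(j)}|\le2^{-m-1}\min\{1,d_1,\dots,d_{m-1}\}\,\tau^j\br V\qquad(0\le j\le M).
\]
Then choose $\lambda_m$ with $\Re\lambda_m\ge m$, the function $u_m$ and $W_m=\pm tZ$ so that \eqref{strict} holds. These inequalities are strict and $u_m$ has compact support. Hence there is $d_m>0$ such that they persist, for the same $u_m$ and $\lambda_m$, under any further real perturbation bounded by $d_m\br V$.

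The sum $W=\sum_mW_m$ belongs to $C^M(\R)$ and has the required bounds. For the potential $V+W$, \eqref{strict} holds for every pair $(u_m,\lambda_m)$. It implies $b(u_m)+\rho(u_m)<1/m$, so Proposition \ref{formula} applies for large $m$ and gives
\[
s_{V+W}(\lambda_m)\ge(1-C_0/m)\,b(u_m)\ge\tfrac m2\,\eps(\Re\lambda_m)\,\sigma_M(\lambda_m).
\]
This proves the theorem.\qed

\subsection{The leading term (Proof of Theorem \ref{T3})}
The functions $\omega,F$ associated with $V$ and with $V_0$ are comparable, so Assumption \ref{A1} holds. Enlarge $a$ so that $V_1$ is supported in $[-a+1,a-1]$. Choose $\eps\in(0,\eta]$ with $\eps r<1$, and then $M\ge l$ with $\eps M\ge2n+r$. Let $u$ be the trial function with this $M$ and with $h=k^{-1+\eps}$.

On $J'$, \eqref{window} gives $|U_j|\lesssim(kh)^{-j}=k^{-\eps j}$, and so $|\mathcal E|\lesssim k^{-\eps M}$. Since $h\tau\lesssim k^{-3\eta}$ on $J''$, \eqref{Jackson} gives $|V_0-\varphi_h*V_0|\lesssim k^{n-3\eta M}$ on $J'$. Hence
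\[
\cR=G+\OO(k^{-n-r}),\qquad G:=V_1-\varphi_h*V_1 .
\]
The function $G$ is supported in $[-a,a]$, and $\|G\|_{L^1}\lesssim h^r$ by the identity in \eqref{Jackson}. Lemma \ref{trial} and \eqref{g} now yield $\|Tu\|_Y\lesssim h^r$ and
\[
\int uTu=\widehat G(2k)+\OO(k^{1-n}h^r+k^{-1-r})
=\widehat{V_1}(2k)\big(1-\widehat\varphi(2k^\eps)\big)+o(k^{-r}).
\]
Here $\widehat\varphi(2k^\eps)\to0$. Taking $t=\pi/(2k)$ in the hypothesis shows that $2^l|\widehat{V_1}(2k)|\le\|\Delta_t^lV_1\|_{L^1}\lesssim k^{-r}$. As $\|g\|\gtrsim1$ and $\eps<\frac12$, we obtain
\[
b(u)\|g\|^2=|\widehat{V_1}(2k)|+o(k^{-r}),\qquad\big(b(u)+\rho(u)\big)^2\|g\|^2\lesssim h^{2r}=o(k^{-r}).
\]
Proposition \ref{formula} gives \eqref{Born}.

In the case of a jump, $V_1^{(j)}$ has bounded variation, so we may take $l=r=j+1$. Integration by parts gives $|\widehat{V_1}(2k)|=|d|(2k)^{-j-1}+\OO(k^{-j-2})$, and \eqref{jump} follows.\qed

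\begin{remark}[Odd orders]\label{odd}
For odd $n$ there is no reflected wave, and the question of the rate disappears. \emph{If $n\ge3$ is odd and Assumption \ref{A2} holds with $M=1$, then every $\lambda$ with $\alpha$ large and $\beta\in B$ is an eigenvalue of the maximal operator $P^n+V$.}

To see this, repeat the proof of Proposition \ref{coercive} for $T^t=(-P)^n-k^n+q$ and $v\in C_0^\infty(\R)$, with $-P$ in place of $P$ in the definitions of $y_\zeta$ and $\Phi_v$. The right-hand side of \eqref{flux} changes sign, and the only real root is $\zeta=1$. Thus $-\Phi_v(\pm a)\le nk^{n-1}(CE^2-\frac12|y_1(0)|^2)$, and we obtain $\|v\|_X\lesssim\|T^tv\|_Y$ with no condition on $v$.

If $\lambda$ is not an eigenvalue, then $T^tC_0^\infty(\R)$ is dense in $L^2(\R)$. Let $u$ be the trial function with $h=1/k$, and choose $v_j\in C_0^\infty(\R)$ with $T^tv_j\to\omega\overline u$. By Lemmas \ref{trial} and \ref{remainder},
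\[
\|\omega^{\frac12}u\|^2=\lim_j\Big|\int v_jTu\Big|\lesssim\|\omega\overline u\|_Y\|Tu\|_Y\lesssim k^{-4\eta}\|\omega^{\frac12}u\|^2,
\]
which is false for large $k$.
\end{remark}

\section{Pseudomodes for measurable potentials}\label{S6}
In this section $V$ is bounded. Thus $F\approx\br x$, $\|g\|^2\approx k^{n-1}$ and $\Dom(\LV)=H^n(\R)$.

\subsection{Pseudomode construction}
Let $\alpha\ge1$ and $\delta=1/\alpha$. In place of the WKB solution we take
\[
w:=\exp\Big(-ikx+\frac i{nk^{n-1}}\int_0^xq\Big)\in H^1(\R),
\]
which satisfies
\begin{equation}\label{first order}
|w|=g,\qquad(P/k-1)w=-\frac\delta n\,qw .
\end{equation}
We regularise $w$ by a Fourier multiplier and leave $V$ unchanged.

\begin{lemma}\label{multiplier}
With $\mu(t):=\delta+\dfrac{\delta}{|t+1|+\delta}$, we have
$\displaystyle s_V(\lambda)\lesssim\mathcal N(\lambda):=\frac{\|\mu(P/k)(qw)\|}{\|w\|}$.
\end{lemma}
\begin{proof}
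Let $S(t)=(1+t+\dots+t^{n-1})/n$. Then $t^n-1=n(t-1)S(t)$ and $S(1)=1$. The only real zero of $S$ is the simple zero $-1$, so $|S+i\delta|\gtrsim(|t+1|+\delta)\br t^{n-2}$ on $\R$. Put
\[
m:=\frac{1+i\delta}{S+i\delta},\qquad\Psi:=m(P/k)w\in H^n(\R).
\]
By \eqref{first order},
\[
\Psi-w=-\frac\delta n\Big(\frac{m-1}{t-1}\Big)(P/k)(qw),\qquad
T\Psi=(1-Sm)(P/k)(qw)+q(\Psi-w).
\]
The two multipliers
\[
\delta\,\frac{m-1}{t-1}=\frac{\delta\,(1-S)}{(t-1)(S+i\delta)},\qquad1-Sm=\frac{i\delta\,(1-S)}{S+i\delta}
\]
are $\OO(\mu)$ on $\R$. Hence $\|\Psi-w\|+\|T\Psi\|\lesssim\mathcal N\|w\|$, which proves the claim when $\mathcal N$ is below a small constant. Otherwise we use $s_V(\lambda)\le\|q\|_{L^\infty}$, which holds because $\alpha$ is in the spectrum of the self-adjoint operator $P^n$.
\end{proof}

\subsection{Averaging over the energy (Proof of Theorem \ref{T4}, a) and b))}
Let $K=\Lambda^{1/n}$ and $k\in[K,2K]$. Write $qw=e^{-ikx}f_{k,\beta}$ and put
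\[
H(\xi):=\sup\big\{|\widehat{f_{k,\beta}}(\xi)|^2:k\in[K,2K],\ \beta\in B\big\}.
\]
By \eqref{g}, $|(K\partial_k)^j\partial_\beta^{\,l}f_{k,\beta}(x)|\lesssim e^{-c|x|/K^{n-1}}$ for $j,l\in\{0,1\}$. The one-dimensional Sobolev inequality in each of the variables $k$ and $\beta$, followed by Plancherel's theorem, gives
\[
\int_\R H\dd\xi\lesssim\sum_{j,l=0}^1\frac1K\int_K^{2K}\!\!\int_B\|(K\partial_k)^j\partial_\beta^{\,l}f_{k,\beta}\|^2\dd\beta\dd k\lesssim K^{n-1}.
\]
The operator $P/k+1$ multiplies $e^{i(\xi-k)x}$ by $(2k-\xi)/k$. Therefore
\[
\sup_{\beta\in B}\mathcal N(\lambda)^2\lesssim K^{-2n}+K^{1-n}\int_\R\frac{H(\xi)\dd\xi}{(1+K^{n-1}|2k-\xi|)^2}.
\]
The integral of the right-hand side over $k\in[K,2K]$ is $\OO(K^{1-n})$. Since $\mathrm d\alpha\approx K^{n-1}\mathrm dk$, Lemma \ref{multiplier} gives \eqref{mean}. The bound on the exceptional set follows from Chebyshev's inequality on dyadic intervals.

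For b), consider the set of $f\in L^\infty(\R)$ for which $\|\mu(P/k)(fw)\|/\|w\|\to0$ as $\alpha\to+\infty$. It is a closed subspace of $L^\infty(\R)$, because $\mu\le2$. It contains all compactly supported $f$, because $|w|\lesssim1$ and $\|w\|\to\infty$. It also contains all bounded Lipschitz $f$. Indeed, $\mu(t)\lesssim\delta+|t-1|$, and $\|(P/k-1)(fw)\|\lesssim k^{-1}\|w\|$ by \eqref{first order}. Hence it contains $V$ and the constants, and so $\mathcal N(\lambda)\to0$.\qed

\subsection{Exceptional energies (Proof of Theorem \ref{T4}, c))}
Let $V_*$ be smooth and purely imaginary, with $V_*=i\sgn x$ for $|x|\ge1$. Take a non-zero $\phi\in C_0^\infty((1,2))$ with $0\le\phi\le1$. For $t\in(0,1)$ put
\[
V:=V_*+tW,\qquad W(x):=\sum_{m\ge1}\phi\big(x/k_m^{n-1}\big)\cos(2k_mx),\qquad k_m:=2^m .
\]
The summands have disjoint supports, and $k_m\approx x^{1/(n-1)}$ on the $m$-th one. Hence $|W|\le1$ and $V$ has the stated derivative bounds. The function $g$ does not depend on $t$, and the constants in Proposition \ref{formula} can be chosen independent of $t$.

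Let $k=k_j$ and $u=e^{-ikx}g$. We have $P^nu=e^{-ikx}(k+P)^ng$. Also $nk^{n-1}Pg=-(V_*-i\beta)g$, and $|g^{(l)}|\lesssim k^{1-n}g$ for $1\le l\le n$. Therefore
\[
Tu=\big(tW+\OO(k^{-1})\big)u .
\]
Expand the cosines in $\int Wu^2$ into exponentials. The only non-oscillating term is
\[
\frac12\int\phi(x/k^{n-1})\,g^2\dd x\approx k^{n-1}\approx\|u\|^2 .
\]
Every other term with index $m$ has frequency at least $k_m$ in modulus. Its amplitude has total variation $\OO(1)$, since $g$ is bounded and monotone on $[1,\infty)$. After one integration by parts, these terms add up to $\OO(\sum_mk_m^{-1})=\OO(1)$. Thus, as $j\to\infty$,
\[
b(u)\ge ct-o(1),\qquad b(u)+\rho(u)\le Ct+o(1),
\]
with $c,C$ independent of $t$. For small $t$, Proposition \ref{formula} gives
\[
s_V(k_j^n+i\beta)\ge ct-C_0C^2t^2-o(1).
\]
It remains to fix $t$ so small that $C_0C^2t<c$.\qed

\appendix
\section{Boundary terms at infinity}\label{AA}
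\begin{proof}[Proof of Lemma \ref{infinity}]
We argue at $+\infty$; the other end is treated in the same way. Constants may depend on $u$ and $v$. Put $\kappa=F^{(1+\theta)/n}$. By Lemma \ref{slow} and $(n-1)\theta<1$,
\[
|V|\lesssim\kappa^n,\qquad F^\theta=o(\kappa),\qquad\kappa^{n-1}=o(F)\qquad(x\to+\infty).
\]
Take $x_0>a$ large, and set $x_{j+1}=x_j+1/\kappa(x_j)$ and $I_j=[x_j,x_{j+1}]$. Then $x_j\to+\infty$. On $I_j$, the functions $\kappa,\omega,F$ are comparable to their values $\kappa_j,\omega_j,F_j$ at $x_j$. Since $|v^{(n)}|\lesssim\kappa^n|v|+|\LV v|$, the Sobolev inequality rescaled to $I_j$ gives
\begin{equation}\label{Cauchy}
D_j(v):=\sum_{l=0}^{n-1}\kappa_j^{n-1-2l}|v^{(l)}(x_j)|^2\lesssim\kappa_j^n\int_{I_j}|v|^2+o(1).
\end{equation}
Note that $|\Phi_v(x_j)|\le D_j(v)$.

Let $G_j=\int_a^{x_j}\omega|v|^2$. By \eqref{a}, \eqref{flux} and \eqref{Cauchy}, $G_j\lesssim1+\kappa_j^n\int_{I_j}|v|^2$. Suppose that $G_j\to\infty$. Then $\int_{I_j}|v|^2\gtrsim G_j\kappa_j^{-n}$ for large $j$, and so
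\[
G_{j+1}\ge G_j\big(1+c\,\omega_j\kappa_j^{-n}\big).
\]
On the other hand,
\[
F_{j+1}\le F_j+C\omega_j/\kappa_j=F_j\big(1+o(1)\,\omega_j\kappa_j^{-n}\big).
\]
Thus $G_j/F_j$ is eventually increasing, and $\int_{I_j}|v|^2\gtrsim F_j\kappa_j^{-n}\gtrsim|I_j|$. This contradicts $v\in L^2(\R)$. Hence $\int_a^\infty\omega|v|^2<\infty$.

Next, $\sum_j\omega_j\kappa_j^{-n}\gtrsim\int_{x_0}^\infty F'/F=\infty$, whereas $\sum_j\omega_j\int_{I_j}(|u|^2+|v|^2)<\infty$. By \eqref{Cauchy}, $D_j(u)+D_j(v)\to0$ along a subsequence. At the corresponding points $x_j$, both $\Phi_v$ and the Lagrange form
\[
[u,v]:=\sum_{l=0}^{n-1}(-1)^lu^{(l)}v^{(n-1-l)}
\]
tend to zero. Their derivatives, given by \eqref{flux} and by $[u,v]'=(-1)^{n/2}(u\LV v-v\LV u)$, are integrable. So both functions tend to zero at infinity, and the first three claims follow.

Let $\mathscr L_c$ be the restriction of $\LV$ to $C_0^\infty(\R)$, and let ${}^t$ denote the transpose with respect to $\int uv$. By definition $\LV=\mathscr L_c^t$. We have just shown that $\LV\subset\LV^t=\overline{\mathscr L_c}$, so $C_0^\infty(\R)$ is a core. If $s_V(\lambda)>0$, then $T$ is injective and has closed range. Any $f\in L^2(\R)$ with $\int f\,Tv=0$ for all $v\in C_0^\infty(\R)$ lies in the kernel of $T$. Hence $T$ is also surjective. The converse is clear.
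\end{proof}

\section{Comparison with the earlier hypotheses}\label{AB}
Let $n=4$, $M=N+3$, and let $V$ satisfy the hypotheses of \eqref{old} in \cite{ND23}. These include $V\in W^{M,\infty}_{\rm loc}(\R)$, condition \eqref{sign} with $0$ between the two limits, and $|V^{(j)}|\lesssim\tau^j|V|$ near infinity for $j\le M$. Only the bound $\tau\br V\lesssim\omega F^\theta$ has to be checked, and we do so for large positive $x$.

\textbf{a)} If $V$ is bounded at $+\infty$, it is assumed that $\tau\lesssim x^{1/3-\eps_2}$ with $\eps_2\in(0,\frac13)$, and one sets $\delta_\alpha^+=\alpha^{3/(4-3\eps_2)}$. Since $F\approx x$, we can take $\theta=\frac13-\eps_2$.

\textbf{b)} If $V$ is unbounded at $+\infty$, it is assumed that, for some $\nu\ge-1$ and $\eps_1>0$,
\begin{gather*}
x^\nu\lesssim\tau,\qquad|\tau'|\lesssim x^\nu\tau,\qquad|\Im V'|\lesssim\tau|\Im V|,\\
\tau^4\big(\tau^{12+4\eps_1}+|\Re V|^{3+\eps_1}\big)\lesssim|\Im V|^4 .
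\end{gather*}
Here $\delta^+_\alpha$ is the first positive point where $G:=|\Im V|/\tau$ equals $\alpha^{(3+\eps_1)/(4+\eps_1)}$.

By the first line, $1/\tau$ is Lipschitz and $\OO(x)$, and $\tau$ and $\omega$ change by bounded factors on $[x-c/\tau(x),x]$. Hence $F\gtrsim G$. The second line gives $\tau^{3+\eps_1}\lesssim G$ and $|\Re V|\lesssim G^{4/(3+\eps_1)}$. As $\tau G\gtrsim1$, we also have $G\gtrsim1$. Therefore
\[
\frac{\tau\br V}{\omega}\lesssim\tau+\frac{|\Re V|}{G}\lesssim G^{\frac1{3+\eps_1}}\lesssim F^{\frac1{3+\eps_1}},
\]
and we can take $\theta=1/(3+\eps_1)$.

In both cases there is $\eps>0$ such that $F\ge k^{3+\eps}$ outside $[-\delta_\alpha^-,\delta_\alpha^+]$, while $\tau\lesssim k^{1-\eps}$ inside this interval. By \eqref{tail}, and because $\br V\approx|V|$ near infinity, the right-hand side of \eqref{L2 bound} is at most a constant times
\[
k^{-N-3}\sup_{[-\delta_\alpha^-,\delta_\alpha^+]}\tau^{N+3}\br V\lesssim k^{-2\eps}\,\alpha^{-\frac{N+1}4}\Big(1+\sup_{[-\delta_\alpha^-,\delta_\alpha^+]}\tau^{N+1}|V|\Big).
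\]
So Theorem \ref{T1} improves \eqref{old} for every potential to which \eqref{old} applies.

\end{document}
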